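# Existence and finite-order closure of time-local stochastic dynamics driven by correlated colored noises

Claude

*Autonomous unpublished manuscript*

**Abstract.** We establish an exact time-local quantum-state-diffusion equation for any finite-dimensional system coupled to correlated bosonic baths. For nondegenerate thermal noises it holds with probability one at all times. We also classify the systems whose O-operators terminate at finite order in the noises for arbitrary bath correlations. They are exactly the direct sums of a pure-dephasing system and an excitation-conserving system. For every other system, some bath correlation gives the time-local generator poles and an infinite mean square. For dissipative qubits in a fixed nondegenerate environment, a nonzero temperature, a Hermitian coupling or a transverse field is already enough, and the usual expansion in the noises diverges with positive probability.

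## I. Introduction

Remote qubits in a quantum network can experience noises that are both colored and mutually correlated. Non-Markovian quantum state diffusion (QSD) describes such systems by stochastic pure states [1,2]. Its equation contains functional derivatives with respect to the noises, and it becomes time-local when these can be replaced by O-operators. Jing, Li, You and Yu [3] found the exact O-operators for two qubits in two coupled baths. They assumed zero temperature, proportional rotating-wave couplings, and exchange between resonant bath modes only. Their O-operators are linear in the noises for arbitrary correlation functions.

Polynomial O-operators are also known for $N$ qubits in a common bath [4] and for multilevel and multichannel systems [5,6]. Recent work uses such a closure in the single-excitation sector [7]. For other models one can expand the O-operator in powers of the noise [8,9]. One can also avoid it through hierarchies [10], including those for coupled baths [11], through auxiliary fields [12], or through a Dyson series [13].

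Two questions are left open by these works. First, the O-operator exists precisely when the stochastic propagator is invertible [14], but this criterion does not say whether invertibility holds along the trajectories. Second, the conditions under which an exact O-operator can be found have remained unclear [15]. The closest general result we know is that of Xu *et al.* [16]. They give the necessary condition $[L,\dots[L,[L,H]]\dots]=0$ for termination, and they note that the convergence of the expansion is unknown.

The purpose of this paper is to answer these questions for finite-dimensional systems. We remove all three assumptions of Ref. [3], and we replace the list of solvable examples by a necessary and sufficient condition. The main tool is the determinant of the stochastic propagator, viewed as an entire function of the noises.

In Sec. II we introduce the model and establish the time-local equation. Section III gives the classification. Section IV treats a fixed environment and returns to the two-qubit model. We conclude in Sec. V. The proofs are in Appendices A–D.

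## II. The model and the exact QSD equation

Consider a finite-dimensional system with Hamiltonian $H$, and let ($\hbar=1$)

$$
H_{\rm tot}=H+\sum_{k,l}h_{kl}b_k^\dagger b_l+\sum_j\big(S_jB_j^\dagger+S_j^\dagger B_j\big),\qquad B_j=\sum_kg_{jk}b_k. \tag{1}
$$

The Hermitian matrix $h$ may couple any two bath modes. The finitely many system operators $S_j$ are arbitrary. The system and the baths are initially uncorrelated.

For the bath vacuum, set $L_j=S_j$ and $\alpha_{jk}(t,s)=\langle B_j(t)B_k^\dagger(s)\rangle$. A thermal state is treated by the usual doubling of the bath [2,17]. This adds the operators $S_j^\dagger$ to the list of $L$'s and adds the diagonal block $\langle B_j^\dagger(t)B_k(s)\rangle$ to $\alpha$. In both cases $\rho_t=M[|\psi_t\rangle\langle\psi_t|]$, where [1,2]

$$
\partial_t\psi_t=\Big[-iH+\sum_jL_jz_j(t)\Big]\psi_t-\sum_{j,k}L_j^\dagger\int_0^tds\,\alpha_{jk}(t,s)\frac{\delta\psi_t}{\delta z_k(s)}. \tag{2}
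$$

Here $M$ averages over centered complex Gaussian noises with $M[z_j(t)z_k(s)]=0$ and $M[z_j^*(t)z_k(s)]=\alpha_{jk}(t,s)$.

A *correlation function* will mean any continuous positive semidefinite matrix kernel $\alpha(t,s)$, stationary or not. We call it *nondegenerate* if it is injective as an operator on $L^2[0,T]$ for every $T>0$.

A stationary $\alpha$ is nondegenerate if its spectral density matrix is positive definite on a set of positive measure. Indeed, the Fourier transform of a null vector is entire and would vanish on that set. In this case $\alpha(0,0)$ is also positive definite.

Let $\mathcal L$ be the complex span of the $L_j$. We call $\mathcal L$ *self-adjoint* if it is closed under $\dagger$. This holds at any nonzero temperature. It also holds for Hermitian $S_j$, that is, without the rotating-wave approximation.

Write $\psi_t=G_t(z)\psi_0$. The propagator is given by a Dyson series (Ref. [13], Theorem 1, with channel indices added). Its diagrams are built from three kinds of element:

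- a vertex $-iH$;
- a vertex $z_j(s)L_j$ at time $s$;
- a chord joining $L_j^\dagger$ at time $u$ to $L_k$ at an earlier time $s$, with weight $-\alpha_{jk}(u,s)$.

The operators are multiplied in time order, and all times are integrated over $[0,t]$. Put $\ell=\max_j\|L_j\|$. Replacing each operator by a bound on its norm shows that the diagrams with $q$ elements have total norm at most $\beta^q/q!$, where

$$
\beta=t\|H\|+\ell\sum_j\int_0^t|z_j|+\ell^2\sum_{j,k}\iint_{0<s<u<t}|\alpha_{jk}|. \tag{3}
$$

The derivative $\delta G_t/\delta z_k(s)$ is the same series with $L_k$ inserted at time $s$. It obeys the same bound multiplied by $\ell$. Thus $G_t$ and

$$
D_t(z)=\det G_t(z)
$$

are entire functions of exponential type of $z\in L^1$. They are also entire in the kernel $\alpha\in L^1$, whether or not it is positive.

Wherever $D_t(z)\ne0$, the O-operators are [14]

$$
O_k(t,s,z)=\frac{\delta G_t}{\delta z_k(s)}\,G_t^{-1}, \tag{4}
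$$

and Eq. (2) takes the time-local form

$$
\partial_t\psi_t=\Big[-iH+\sum_jL_jz_j(t)-\Lambda_t\Big]\psi_t,\qquad 
\Lambda_t=\sum_{j,k}L_j^\dagger\int_0^tds\,\alpha_{jk}(t,s)O_k(t,s,z). \tag{5}
$$

Let $\Sigma$ be the deterministic set of times at which $D_t$ vanishes identically on the support of the noise. No O-operator exists at these times. They turn out to be the only obstruction.

**Theorem 1.** *Let $\alpha$ be any correlation function.*

*(a) With probability one, $D_t(z)\neq0$ simultaneously for all $t\notin\Sigma$. Hence Eq. (5) is exact on every interval that avoids $\Sigma$.*

*(b) The set $\Sigma$ avoids a neighborhood of $t=0$. It is discrete if $\alpha$ is stationary and real analytic in $t-s\in[0,\infty)$.*

*(c) If $\alpha$ is nondegenerate and $\mathcal L$ is self-adjoint, then $\Sigma$ is empty.*

Equation (4) also provides convergent approximations. Keep the diagrams with at most $m$ elements in both $G_t$ and its derivative, and call the resulting quotient $O_k^{[m]}$. Put $\epsilon_m=e^\beta\beta^{m+1}/(m+1)!$. Once $\epsilon_m\|G_t^{-1}\|\le1/2$, the Neumann series for the truncated propagator gives

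$$
\|O_k^{[m]}-O_k\|\le2\epsilon_m\|G_t^{-1}\|\,(\ell+\|O_k\|). \tag{6}
$$

By Theorem 1, these quotients converge factorially along almost every trajectory, at every $t\notin\Sigma$.

## III. Finite-order closure for arbitrary bath correlations

The customary approach expands the quotient (4) itself [8]:

$$
O_k=\sum_{m\ge0}O_k^{(m)}, \tag{7}
$$

where $O_k^{(m)}$ is homogeneous of degree $m$ in the noises. A model is exactly solvable in the sense of Refs. [3–6] when this series terminates. A much weaker requirement is that

$$
I(t)=\int_0^tds\,M\big[|{\rm tr}\,\Lambda_s|^2\big] \tag{8}
$$

be finite. We set the integrand to $+\infty$ for $s\in\Sigma$.

**Theorem 2.** *For given $H$ and $L_j$, the following are equivalent.*

*(i) For every nondegenerate correlation function, $I(t)<\infty$ for some $t>0$.*

*(ii) For every correlation function there is an initial time interval on which the O-operators are polynomials in the noises, with bounded degree and bounded kernels.*

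*(iii) The Hilbert space is an orthogonal sum $\mathcal H_0\oplus\mathcal H_1$ of subspaces invariant under $H$ and all $L_j$. On $\mathcal H_0$ the operators $H,L_j,L_j^\dagger$ all commute. On $\mathcal H_1$ there is a Hermitian $N$, with spectrum in $\{0,\dots,r\}$ for some $r$, such that*

$$
[N,H]=0,\qquad [N,L_j]=-L_j\quad\text{for all }j. \tag{9}
$$

*In that case $O_j=L_j$ on $\mathcal H_0$, and $O_j$ has degree less than $r$ on $\mathcal H_1$.*

The implication (iii)$\Rightarrow$(ii) is the mechanism behind the known solutions. With $r$ equal to the number of qubits, it gives degree one for Ref. [3] and the degree bound of Ref. [4]. The new content is the converse: no other mechanism exists, even if one asks only for a finite mean square on an arbitrarily short interval.

Bath-bath correlations matter in this statement. Take three levels with diagonal $H$ and

$$
L_1=|1\rangle\langle2|,\qquad L_2=|0\rangle\langle1|,\qquad L_3=|0\rangle\langle2|.
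$$

For independent baths, every chord preserves the level and every noise vertex lowers it. The series (7) then terminates, by the first argument of Appendix C. However, the system is irreducible, and $L_3=L_2L_1$ is incompatible with Eq. (9). Some correlation between the three baths therefore makes $I(t)$ infinite for all $t>0$.

## IV. Poles in a fixed environment

Theorem 2 varies the correlation function. For the principal physical departures from the model of Ref. [3], the obstruction is present for each fixed environment.

**Theorem 3.** *Let $\alpha$ be nondegenerate, with $\alpha(0,0)$ positive definite. Suppose that either*

*(a) $\mathcal L$ is self-adjoint, and $H$ and the $L_j$ do not all commute; or*

*(b) the system consists of qubits, $L_j=\sigma_-^{(j)}$, and ${\rm tr}(H\sigma_-^{(l)})\ne0$ for some $l$.*

*Then $I(t)=\infty$ for every $t>0$. Moreover, for every sufficiently small $t>0$, the series (7) diverges with positive probability: the $L^2(ds)$ norms of its terms are unbounded.*

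Case (a) is a complete classification for nondegenerate thermal baths in equilibrium: only pure dephasing closes at finite order. It also covers the spin-boson model at zero temperature. Case (b) shows that the condition of Ref. [16] is not sufficient, since $H=\sigma_x$ and $L=\sigma_-$ satisfy $[L,[L,[L,H]]]=0$.

The poles belong to the generator. The state $\psi_t$ remains entire in the noises. Theorem 3 therefore does not affect hierarchies for $\psi_t$ [10,11,13], and truncations of Eq. (7) may still be useful approximations.

We now return to the two-qubit model of Ref. [3]. For symmetric couplings it has

$$
L_{a,b}=\sigma_-^A\pm\sigma_-^B,\qquad \alpha_x(t,s)=\frac{\Gamma\gamma}{2}e^{-\gamma_x|t-s|},\qquad \gamma_{a,b}=\gamma(1\pm\lambda),
$$

where $|\lambda|<1$ measures the bath-bath correlation.

At zero temperature, $G_t$ is block triangular in the excitation number. When the qubits are resonant with the center of the spectrum ($H=0$), its single-excitation block has the eigenvalues $c_a(t)$ and $c_b(t)$. They obey $\dot c_x=-2\int_0^t\alpha_x(t,s)c_x(s)\,ds$, or

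$$
\ddot c_x+\gamma_x\dot c_x+\Gamma\gamma\,c_x=0,\qquad c_x(0)=1,\quad\dot c_x(0)=0. \tag{10}
$$

If $\gamma_x^2<4\Gamma\gamma$, then $c_x$ has infinitely many zeros. At each of them the time-local equation fails for *every* trajectory, as it does for one qubit [2].

Now give the bath modes any occupation $\bar n>0$. The correlation blocks become $(\bar n+1)\alpha_x$ and $\bar n\alpha_x$. Theorem 1(c) removes all the singular times, for every coupling strength and every $|\lambda|<1$. Theorem 3(a) shows that no finite-order O-operator survives. Thus thermal noise replaces breakdowns shared by all trajectories with poles that almost every trajectory avoids.

## V. Conclusion

We have extended the exact time-local QSD equation from two qubits in correlated vacuum baths to all finite-dimensional systems, arbitrary bath-bath couplings and arbitrary temperatures. Finite-order closure for arbitrary correlations is equivalent to condition (iii) of Theorem 2. In the situations of Theorem 3, the expansion in the noises diverges with positive probability, while the quotients in Eq. (6) converge almost surely.

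These results concern the linear QSD equation with a time-independent system Hamiltonian. The necessity proof in Theorem 2 uses nonstationary and cross-correlated kernels. We have not classified closure for a single prescribed zero-temperature bath, beyond the cases of Theorem 3.

## Appendix A: Existence of the time-local equation

Fix $T>0$. On $[0,T]$ the noise has a Karhunen–Loève expansion $z=\sum_i\xi_ie_i$. The $\xi_i$ are independent standard complex Gaussians, and the $e_i$ are orthogonal with $\sum_i\|e_i\|_2^2<\infty$. The support $\mathcal E$ of the noise is the closed span of the $e_i$. For nondegenerate $\alpha$ it is all of $L^2$.

*Proof of Theorem 1(a).* The idea, as in Bulinskaya's lemma on level crossings, is that a rectifiable curve in the plane has zero area.

Let $h$ run through a countable dense subset of $\mathcal E$ consisting of nonzero finite combinations of the $e_i$. If $t\notin\Sigma$ and $D_t(z)=0$, then $D_t(z+h)\neq0$ for one such $h$. It is therefore enough to show that each event

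$$
A_h=\{z:\ D_t(z)=0\ne D_t(z+h)\text{ for some }t\le T\}
$$

has probability zero. This event is a countable union of closed sets, so it is measurable.

Write $z=z'+\zeta h$, where $\zeta$ is a complex Gaussian variable independent of $z'$. Fix $z'$ and put $F(t,\zeta)=D_t(z'+\zeta h)$. Equations (2) and (3) give

$$
|F(t,\zeta)-F(t',\zeta)|\le C|\nu(t)-\nu(t')|,\qquad \nu(t)=\int_0^t(1+|z'|+|h|), \tag{A1}
$$

locally uniformly in $\zeta$. By Cauchy's estimates, every $\zeta$-derivative of $F$ obeys a bound of the same form.

If $z\in A_h$, then $\zeta$ is a zero of some finite order $m$ of $F(t,\cdot)$. With $f=\partial_\zeta^{m-1}F$, the point $(t,\zeta)$ lies in the set $\{f=0,\ \partial_\zeta f\ne0\}$. Take two points $(t_1,\zeta_1)$ and $(t_2,\zeta_2)$ of this set in a small neighborhood of $(t,\zeta)$. For some $c>0$,

$$
c|\zeta_1-\zeta_2|\le|f(t_1,\zeta_1)-f(t_1,\zeta_2)|=|f(t_2,\zeta_2)-f(t_1,\zeta_2)|\le C|\nu(t_1)-\nu(t_2)|.
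$$

Locally, the relevant values of $\zeta$ thus form a Lipschitz image of a subset of $\mathbb R$, which has zero area. Countably many neighborhoods and values of $m$ suffice. Fubini's theorem shows that $A_h$ has probability zero. Finally, let $T\to\infty$ through the integers. $\square$

*Proof of (b).* We have $\Sigma\subset\{t:D_t(0)=0\}$ and $D_0(0)=1$, so continuity gives the first claim.

For the second, rescale all integration times to $[0,1]$. Each diagram of $G_t(0)$ becomes holomorphic in $t$ on a fixed convex complex neighborhood of $[0,T]$. The series converges uniformly there. Hence the zeros of $D_t(0)$ are isolated. $\square$

*Proof of (c).* Since $\mathcal E=L^2$, we need just one $z\in L^2$ with $D_t(z)\ne0$. We construct it by the group averaging used in dynamical decoupling [18].

Let $\dot U_s=\sum_jz_j(s)L_jU_s$ with $U_0=1$. Summing over the noise vertices gives

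$$
G_t(z)=U_t\tilde G_t. \tag{A2}
$$

Here $\tilde G_t$ is the series without noise vertices, in which every operator $A$ at time $s$ is replaced by $U_s^{-1}AU_s$.

Let $\mathcal U$ be the compact group generated by the $e^{iX}$ with Hermitian $X\in\mathcal L$. Let $\Pi(A)$ be the Haar average of $u^{-1}Au$ over $\mathcal U$. Since Hermitian elements span $\mathcal L$, every $\Pi(A)$ commutes with $\mathcal L$. Also, $\Pi(L_j)$ and $\Pi(L_j^\dagger)$ lie in the unital algebra generated by $\mathcal L$. Consequently $\Pi(H)$, the $\Pi(L_j)$ and the $\Pi(L_j^\dagger)$ all commute.

By Carathéodory's theorem, $\Pi(A)=\sum_ip_iu_i^{-1}Au_i$ for finitely many $u_i\in\mathcal U$ and probabilities $p_i$. Using short pulses with $\sum_jz_jL_j$ anti-Hermitian, let $U_s$ cycle through approximations of the $u_i$ with time fractions $p_i$. Make the cycles shorter and the approximations better. Then $U_s^{-1}AU_s$ stays bounded and converges weak-$*$ in $L^\infty$ to $\Pi(A)$.

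Each diagram integrates a product of such functions, of distinct time variables, against a fixed integrable kernel. It therefore converges. Since $U_s$ is unitary, the bound (3) with $z=0$ dominates the series, and

$$
\tilde G_t\to\exp\Big[-it\,\Pi(H)-\sum_{j,k}\Pi(L_j^\dagger)\Pi(L_k)\iint_{0<s<u<t}\alpha_{jk}\Big].
$$

The limit is invertible. So $D_t(z)\neq0$ for some member of the sequence. $\square$

## Appendix B: A determinant identity

Both remaining theorems rest on the identity

$$
D_t(z+z')D_t(0)=D_t(z)D_t(z')\qquad\text{for all }z,z'\in L^1. \tag{B1}
$$

A zero-free entire function of exponential type is the exponential of an affine function (Hadamard's theorem). Apply this to the plane spanned by $z$ and $z'$. By continuity, Eq. (B1) holds whenever $D_t$ has no zero on a dense linear subspace of $L^1$.

**Lemma.** *Let $\alpha$ be nondegenerate.*

*(a) If $I(T)<\infty$, then Eq. (B1) holds for all $t\le T$.*

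*(b) If Eq. (B1) fails at a time $t$ with $D_t(0)\ne0$, then the series (7) diverges at that time with positive probability.*

*Proof.* (a) By Eq. (4), ${\rm tr}\,\Lambda_s$ is a quotient of entire functions with denominator $D_s$. Fix an $s$ for which $v_s^2=M[|{\rm tr}\,\Lambda_s|^2]$ is finite. Fix also $x=\sum_{i\le m_0}x_ie_i$ with $D_s(x)\ne0$.

For $m\ge m_0$, condition on the tail $\tau_m=\sum_{i>m}\xi_ie_i$. For almost every tail, ${\rm tr}\,\Lambda_s$ is meromorphic in $(\xi_1,\dots,\xi_m)$ and square integrable for the Gaussian measure. A locally square-integrable meromorphic function is holomorphic, so this function is entire.

Entire functions on $\mathbb C^m$ satisfy the Bargmann bound $|f(\xi)|^2\le e^{|\xi|^2}M[|f|^2]$. Evaluating at $x$ and averaging over the tail gives

$$
M\big[|{\rm tr}\,\Lambda_s(x+\tau_m)|^2\big]\le e^{\sum_i|x_i|^2}v_s^2 .
$$

Almost surely $\tau_m\to0$ in $L^2$. Fatou's lemma therefore yields

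$$
|{\rm tr}\,\Lambda_s(x)|\le e^{\sum_i|x_i|^2/2}\,v_s. \tag{B2}
$$

Up to the first zero of $s\mapsto D_s(x)$, Liouville's formula reads

$$
\partial_s\log D_s(x)={\rm tr}\Big[-iH+\sum_jL_jx_j(s)-\Lambda_s(x)\Big],
$$

where $x_j(s)$ denotes the $j$th component of the path $x$. By Eq. (B2) and $I(T)<\infty$, the right side has an integrable bound on $[0,T]$. No first zero can occur. The finite combinations of the $e_i$ form a dense subspace, so Eq. (B1) follows.

(b) There is a $z_0\in L^2$ with $D_t(z_0)=0$. By Hurwitz's theorem, for every $z$ in some $L^2$ ball around $2z_0$, the function $\zeta\mapsto D_t(\zeta z)$ has a zero in $|\zeta|<1$. This ball has positive probability. Near $\zeta=0$,

$$
\partial_\zeta\log D_t(\zeta z)=\sum_m\zeta^m\sum_k\int_0^tds\,z_k(s)\,{\rm tr}\,O_k^{(m)}(t,s,z).
$$

The left side has a pole in $|\zeta|<1$, so the coefficients on the right are unbounded. The Cauchy–Schwarz inequality completes the proof. $\square$

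## Appendix C: Proof of the classification

*(iii)$\Rightarrow$(ii).* On $\mathcal H_0$, time ordering is irrelevant and the series sums to an exponential. This gives $O_j=L_j$.

On $\mathcal H_1$, chords and $H$-vertices conserve $N$. The part of $G_t$ of degree $m$ in the noises therefore lowers $N$ by $m$. For small $t$, $G_t(0)$ is invertible, and

$$
G_t^{-1}=\sum_{p=0}^r\big[1-G_t(0)^{-1}G_t\big]^pG_t(0)^{-1}.
$$

It follows that $O_k^{(m)}$ lowers $N$ by $m+1$, so it vanishes for $m\ge r$. Its kernels are bounded on a short initial interval by Eq. (3).

*(ii)$\Rightarrow$(i).* Gaussian noises have finite moments of every order.

*(i)$\Rightarrow$(iii).* The plan is to use the freedom in $\alpha$ to build test matrices that obey Eq. (B1). These force a Lie algebra to be nilpotent, and nilpotency produces $N$.

**Step 1: the identity holds for all kernels.** Take

$$
\alpha_{jk}(u,s)=\varepsilon\,\delta_{jk}e^{-(u-s)^2}+\sum_{p,q=0}^mC_{jp,kq}\,u^ps^q,
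$$

with $\varepsilon>0$ and $C$ positive semidefinite. This is a nondegenerate correlation function. By (i) and the Lemma, Eq. (B1) holds for small $t$.

For polynomial $z$ and $z'$, both sides are entire in $t$, as one sees by rescaling the integration times. The identity therefore holds for all $t$. Let $\varepsilon\to0$. Both sides are entire in $C$, and they agree on an open set of Hermitian matrices, so they agree for all complex $C$.

Polynomials are dense in $L^1$. Hence Eq. (B1) holds for every $t$, all $z,z'\in L^1$, and every integrable complex kernel on $0<s<u<t$.

**Step 2: test matrices.** Let $\mathcal C_m$ be the closure, under locally uniform convergence, of the set of maps

$$
\zeta\in\mathbb C^m\mapsto G_t\Big(\sum_i\zeta_iz^{(i)}\Big).
$$

Here $t$, the paths $z^{(i)}$ and the complex kernel are arbitrary. Every $C\in\mathcal C_m$ satisfies

$$
\det C(\zeta+\zeta')\det C(0)=\det C(\zeta)\det C(\zeta'). \tag{C1}
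$$

The class $\mathcal C_m$ is closed under products: concatenate the time intervals and let the kernel vanish between them. It contains the constant matrices in $\mathcal C_0$. It also contains $e^{\zeta_iL}$ for $L\in\mathcal L$, obtained from a short pulse.

The unitary matrices in $\mathcal C_0$ form a closed subsemigroup of a compact group, and hence a group $\mathcal K$. It contains $e^{-i\tau H}$ for $\tau\geq0$, and so for all real $\tau$. Put

$$
\mathcal X=\{kLk^{-1}:k\in\mathcal K,\ L\in\mathcal L\},\qquad \mathcal V={\rm span}\,\mathcal X .
$$

Call $E(y)$, with $y\in\mathbb C^a$, a *block* if it is a finite product of factors $e^{y_iX}$ with $X\in\mathcal X$. We claim that for blocks $E,E'$, any $C\in\mathcal C_m$ and any $\mu\in\mathbb C$,

$$
C_\mu=M_y\big[E'(y)^\dagger\,C\,E(\mu y)\big]\in\mathcal C_m. \tag{C2}
$$

The average is over independent standard complex Gaussians $y_i$.

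To prove this, write each $e^{y_iX}$ as $ke^{y_iL}k^{-1}$, and assign consecutive time intervals to all the factors in Eq. (C2). Approximate $C$ and each $k^{\pm1}$ by propagators on their own intervals. Approximate $e^{\mu y_iL}$ by adding the vertex $\mu y_iL/\varepsilon$ on an interval of length $\varepsilon$. Approximate $e^{y_i^*L'^\dagger}$ in the same way with the vertex $y_i^*L'^\dagger/\varepsilon$.

By Wick's theorem, the average over $y$ pairs each added $L'^\dagger$ vertex with an added $L$ vertex. The former is always the later one, so each pair is a chord with a bounded kernel independent of $\zeta$. The averaged product is therefore a propagator of the allowed form. The $y$-dependent factors are bounded by $e^{c(1+|y|)}$, so dominated convergence allows us to remove the approximations. This proves Eq. (C2).

**Step 3: invariance of $\mathcal V$.** Apply Eq. (C2) with $C=1$, $E=e^{yX}$ and $E'=e^{yX'}$. It gives

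$$
1+\mu X'^\dagger X+O(\mu^2)\in\mathcal C_0
$$

for every complex $\mu$. Taking products, high powers and limits, we obtain $e^Y\in\mathcal C_0$ for all $Y$ in

$$
\mathcal Y={\rm span}\{X'^\dagger X:X,X'\in\mathcal V\}.
$$

The space $\mathcal Y$ is closed under $\dagger$, so its Hermitian elements span it. For those elements, $e^{i\tau Y}\in\mathcal K$. Thus

$$
e^{i\tau Y}\mathcal Ve^{-i\tau Y}=\mathcal V\qquad\text{for }Y=H\text{ and for Hermitian }Y\in\mathcal Y. \tag{C3}
$$

**Step 4: nilpotency.** Define $\mathcal V_1=\mathcal V$ and $\mathcal V_{a+1}=[\mathcal V,\mathcal V_a]$. The space $\mathcal V_a$ is spanned by the commutators

$$
Z=[X_a,[\dots,[X_2,X_1]\dots]],\qquad X_i\in\mathcal X.
$$

For such a $Z$, define blocks recursively by

$$
E_1=e^{y_1X_1},\qquad E_b=e^{y_bX_b}E_{b-1}e^{-y_bX_b}E_{b-1}^{-1}.
$$

The block $E_a$ equals $1$ whenever some $y_i$ vanishes, and

$$
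E_a(y)=1+y_1\cdots y_a\,[Z+O(y)].
$$

Build $E_a'$ in the same way from a second commutator $Z'$ of the same length. Distinct monomials in $y$ are orthogonal, so Eq. (C2) gives

$$
C_\mu=C+\mu^aZ'^\dagger CZ+O(\mu^{a+1}).
$$

Choose $C=e^{\zeta_1Y_1}\cdots e^{\zeta_mY_m}$ with $Y_i\in\mathcal X$. Then

$$
\det C_\mu=\det C\,\big[1+\mu^a\varphi(\zeta)+O(\mu^{a+1})\big],\qquad \varphi(\zeta)={\rm tr}\big(Z'^\dagger CZC^{-1}\big).
$$

At order $\mu^a$, Eq. (C1) says that $\varphi(\zeta+\zeta')+\varphi(0)=\varphi(\zeta)+\varphi(\zeta')$. So $\varphi$ is affine. For $m\ge2$ its coefficient of $\zeta_1\cdots\zeta_m$ must vanish:

$$
{\rm tr}\big(Z'^\dagger[Y_1,[\dots,[Y_m,Z]\dots]]\big)=0. \tag{C4}
$$

Thus $\mathcal V_a\perp\mathcal V_b$ in the Hilbert–Schmidt inner product whenever $b\ge a+2$. The spaces $\mathcal V_1,\mathcal V_3,\mathcal V_5,\dots$ are mutually orthogonal, so one of them is zero. All later $\mathcal V_a$ then vanish too. The Lie algebra generated by $\mathcal V$ is therefore nilpotent.

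**Step 5: the dephasing part.** For a nonzero linear functional $\chi$ on $\mathcal V$, let

$$
W_\chi=\{v:Xv=\chi(X)v\text{ for all }X\in\mathcal V\}.
$$

Only finitely many $W_\chi$ are nonzero. The groups in Eq. (C3) permute the corresponding $\chi$ continuously, and hence fix each of them. So $H$ and $\mathcal Y$ preserve $W_\chi$.

Choose $X\in\mathcal V$ with $\chi(X)=1$. For $v\in W_\chi$ and $X'\in\mathcal V$, we have $X'^\dagger v=X'^\dagger Xv\in W_\chi$. Thus $W_\chi$ reduces $H$ and $\mathcal V$, and $X'^\dagger$ acts on it as the scalar $\chi(X')^*$. Let $\mathcal H_0$ be the sum of the $W_\chi$. On this space $H,L_j,L_j^\dagger$ all commute.

**Step 6: the excitation number.** Let $\mathcal H_1=\mathcal H_0^\perp$. We use the following standard result [19]. A complex vector space on which a nilpotent Lie algebra acts is a direct sum of invariant subspaces, on each of which all the operators are simultaneously triangular with constant diagonal.

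On $\mathcal H_1$, a nonzero diagonal for an element of $\mathcal V$ would produce a nonzero vector of some $W_\chi$, which is impossible. So $\mathcal V$ is strictly triangular there. The subspaces

$$
R_0=\mathcal H_1,\qquad R_{m+1}={\rm span}\,\mathcal VR_m
$$

decrease to $R_{r+1}=0$ for some $r$.

By Eq. (C3) and induction, $H$ and $\mathcal Y$ preserve every $R_m$. In particular, for $X\in\mathcal V$,

$$
X^\dagger R_{m+1}\subset{\rm span}\,\mathcal YR_m\subset R_m. \tag{C5}
$$

Put $F_m=R_m\cap R_{m+1}^\perp$. Since $H$ is Hermitian, it preserves $F_m$. If $v\in F_m$, then $Xv\in R_{m+1}$. For $w\in R_{m+2}$, Eq. (C5) gives $\langle w,Xv\rangle=\langle X^\dagger w,v\rangle=0$. Hence $XF_m\subset F_{m+1}$.

The operator $N$ that equals $r-m$ on $F_m$ satisfies Eq. (9). $\square$

## Appendix D: Short-time analysis for a fixed environment

By the Lemma, Theorem 3 follows if Eq. (B1) fails for every sufficiently small $t>0$.

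Fix $X=\sum_jx_jL_j$, and take the constant path $z_j=\zeta x_j/t$ on $[0,t]$. If Eq. (B1) holds, then $\log D_t$ is affine in $\zeta$.

We first control the expansion of $\log D_t$. Temporarily replace $H$ by $\eta_1H/t$ and $\alpha$ by $\eta_2\alpha/t^2$. By Eq. (3), the propagator is holomorphic and bounded for $|\eta_1|,|\eta_2|,|\zeta|\le1$, uniformly in $t\le1$. It equals $e^{\zeta X}$ at $\eta=0$. Hence $\log D_t$ is holomorphic and uniformly bounded for $\eta$ in a fixed neighborhood of zero.

Now set $\eta=(t,t^2)$. Cauchy's estimates show that the term of order $p$ in $H$ and $q$ in $\alpha$ is $O(t^{p+2q})$. They give the corresponding bounds for remainders and for $\zeta$-derivatives at zero.

The $q=0$ part is $\zeta\,{\rm tr}X-it\,{\rm tr}H$. The $q=1$ part, obtained from the diagrams with one chord, is

$$
-t^2\iint_{0<s<u<1}\sum_{j,k}\alpha_{jk}(tu,ts)\,{\rm tr}\Big(L_j^\dagger\,e^{(u-s)(\zeta\,{\rm ad}_X-it\,{\rm ad}_H)}L_k\Big), \tag{D1}
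$$

where ${\rm ad}_XA=[X,A]$.

For a list of matrices $A_j$, write

$$
Q(A)=\sum_{j,k}\alpha_{jk}(0,0)\,{\rm tr}(A_j^\dagger A_k).
$$

This is positive unless every $A_j$ vanishes. We also use $\iint_{0<s<u<1}(u-s)^m=1/[(m+1)(m+2)]$.

*Case (a), when the $L_j$ do not all commute.* Choose a Hermitian $X\in\mathcal L$ that fails to commute with some $L_k$. The map ${\rm ad}_X$ is self-adjoint for the Hilbert–Schmidt inner product. By Eq. (D1), the coefficient of $\zeta^2$ in $\log D_t$ is

$$
-\frac{t^2}{24}\,Q([X,L])+o(t^2).
$$

It is nonzero for all small $t$, so Eq. (B1) fails.

*Case (a), when the $L_j$ commute.* Choose a Hermitian $X\in\mathcal L$ with $[X,H]\ne0$. Self-adjointness of ${\rm ad}_X$ gives $[X,[H,X]]\neq0$. So $[X,[H,L_k]]\ne0$ for some $k$.

At $H=0$ all operators commute and $\log D_t$ is affine in $\zeta$. The terms with $q\ge2$ therefore contribute only $O(t^5)$ to the coefficient of $\zeta^2$.

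In Eq. (D1), every word that begins or ends with ${\rm ad}_X$ contributes zero. The leading word of degree two in $\zeta$ is ${\rm ad}_H\,{\rm ad}_X^2\,{\rm ad}_H$. The coefficient of $\zeta^2$ is thus

$$
\frac{t^4}{720}\,Q([X,[H,L]])+o(t^4),
$$

and Eq. (B1) fails again.

*Case (b).* Suppose that Eq. (B1) holds at a small $t$. Then

$$
D_t(z)=D_t(0)\exp\sum_k\int_0^tds\,z_k(s)\phi_k(s),
$$

where $\phi_k(s)={\rm tr}\,O_k(t,s,0)$ is continuous in $s$.

Let $z$ approach a pulse of area $\zeta$ in channel $k$ at time $s\in(0,t)$. By Eq. (A2) and dominated convergence, its limiting effect on the series is to insert $e^{\zeta L_k}=1+\zeta L_k$ at time $s$. So $e^{\zeta\phi_k(s)}$ is a polynomial in $\zeta$. This forces $\phi_k(s)=0$, and $D_t$ must be independent of the noise.

Now take $X=\sigma_-^{(l)}$. Using $[X,L_k]=0$ and $[L_k,L_j^\dagger]=-\delta_{jk}\sigma_z^{(j)}$, we find

$$
{\rm tr}\big(L_j^\dagger[X,[H,L_k]]\big)=-\delta_{jk}\,{\rm tr}\big(\sigma_z^{(j)}[X,H]\big)=2\delta_{jk}\delta_{jl}\,{\rm tr}\big(H\sigma_-^{(l)}\big).
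$$

By Eq. (D1), the coefficient of $\zeta$ in $\log D_t$ is

$$
\frac{it^3}{12}\,\alpha_{ll}(0,0)\,{\rm tr}\big(H\sigma_-^{(l)}\big)+o(t^3).
$$

This is nonzero for all small $t$, which is a contradiction. $\square$
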